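\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{thm}[proposition]{Theorem}
\newtheorem{cor}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Sbar}{\overline{\mathcal S}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\bE}{\mathbb E}
\newcommand{\bF}{\mathbb F}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\vir}{{\rm vir}}
\allowdisplaybreaks

\begin{document}

\title[Chern classes of theta characteristics]{Chern classes of theta characteristics on the moduli space of curves}
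\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cohomology of the universal theta characteristic defines Chern classes on the moduli space of stable spin curves. Their pushforwards to the moduli space of stable curves are known as Chiodo classes. Bud, Politopoulos and Velstra showed that these vanish above degree $2g-1$ and raised the problem of identifying the last one. We prove that in every genus it is an explicit multiple of $\lambda_g\lambda_{g-1}$, and that this holds already on the even and odd spin components, before pushing forward. We also determine the Chiodo class in all degrees, with any number of Ramond points, as the product of a Hodge class and the pushforward of the total Chern class of the Prym bundle of double covers.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The moduli space $\Mbar_{g,n}$ of stable curves carries the Hodge bundle $\bE$, whose fibre at a curve $C$ is $H^0(C,\omega_C)$. We work over $\bC$, in Chow rings with rational coefficients, and assume throughout that $g\geq1$ and $2g-2+n>0$. Write $c_t=\sum_k c_kt^k$ for the Chern polynomial and
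\[
\Lambda(t):=c_t(\bE)=1+\lambda_1t+\dots+\lambda_gt^g .
\]
Mumford \cite{MumTow} proved the relation
\begin{equation}\label{mumford}
\Lambda(t)\Lambda(-t)=1,
\end{equation}
so in particular $\lambda_g^2=0$. The product $\lambda_g\lambda_{g-1}$ vanishes outside the locus of curves with rational tails \cite{Fab}. For $n\leq1$ it is therefore a {\em minimal} class, meaning that it restricts to zero on every boundary divisor.

Now replace $\omega_C$ by a square root. Let $\Sbar_{g,n}$ be the moduli space of pointed stable curves with a theta characteristic. It comes with a universal curve $\pi:\cC\to\Sbar_{g,n}$, a line bundle $\cL$ with $\cL^{\otimes2}\cong\omega_\pi$, and a forgetful map $p:\Sbar_{g,n}\to\Mbar_{g,n}$. The parity $\epsilon=(-1)^{h^0(C,L)}$ is locally constant \cite{MumThe}, and splits $\Sbar_{g,n}$ into an even part and an odd part. The Hodge bundle is replaced by the complex $R\pi_*\cL$, which has rank zero and whose cohomology jumps. Define the {\em Chiodo class} and its signed version by
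\[
\Omega_{g,n}(t):=p_*c_t(-R\pi_*\cL),\qquad
\Omega^{\pm}_{g,n}(t):=p_*\big(\epsilon\cdot c_t(-R\pi_*\cL)\big).
\]
Normalisations in the literature differ from ours by powers of $2$ and by the sign of $t$. Chiodo classes arise in Hurwitz theory \cite{LPSZ} and in the study of double ramification cycles \cite{JPPZ}.

The signed class is well understood. Giacchetto, Kramer and Lewa\'nski \cite{GKL} identified it with a multiple of $\Lambda(t)\Lambda(-t/2)$. The signs cancel the contributions of certain nonseparating nodes, called Ramond nodes. No such cancellation occurs in $\Omega_{g,n}$, and its expression as a sum over stable graphs has terms of every degree. Nevertheless, in their study of volumes of minimal strata of differentials, Bud, Politopoulos and Velstra \cite[Corollary 6.3]{BPV} proved that the Chiodo class vanishes above degree $2g-1$. They used the known volumes to find the ratio of certain integrals of the signed and unsigned classes \cite[Theorem 6.5]{BPV}. This led them to a conjecture on the class itself \cite[Conjecture 0.3]{BPV}, which they note is equivalent in genus three to its minimality. Our first theorem settles the problem by calculating the class in all genera, and does so on $\Sbar_{g,n}$.

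\begin{theorem}\label{main}
On the part of $\Sbar_{g,n}$ with parity $\epsilon=\pm1$ we have $c_k(-R\pi_*\cL)=0$ for $k\geq2g$, and
\begin{equation}\label{top}
c_{2g-1}(-R\pi_*\cL)=(-1)^g\,2^{-g}\,\big(1-\epsilon\,2^{1-g}\big)\,\lambda_g\lambda_{g-1}.
\end{equation}
Consequently the coefficients of $t^{2g-1}$ in the two Chiodo classes are
\begin{equation}\label{toppush}
\begin{split}
[\Omega_{g,n}]_{2g-1}&=(-1)^g\,2^{-g}\,(2^{2g-1}-1)\,\lambda_g\lambda_{g-1},\\
[\Omega^\pm_{g,n}]_{2g-1}&=\tfrac12(-1)^{g-1}\lambda_g\lambda_{g-1}.
\end{split}
\end{equation}
\end{theorem}

Thus the top terms of the signed and unsigned classes are proportional, and they are minimal for $n\leq1$. The second line of \eqref{toppush} agrees with \cite{GKL}. We also obtain the corresponding statement for the Chern character of $R\pi_*\cL$, in Corollary~\ref{chern}.

The remaining terms of $\Omega_{g,n}$ have a geometric description too, and here we can allow poles. Given a subset $R\subset\{1,\dots,n\}$ of even size, let $\Omega_{g,n,R}(t)$ be the Chiodo class of square roots of $\omega_C(\sum_{i\in R}p_i)$. The points of $R$ are called Ramond points, and $R=\emptyset$ is the case above. Let $\overline{\mathcal R}_{g,n,R}$ be the moduli space of square roots of $\cO_C(-\sum_{i\in R}p_i)$, or equivalently of possibly disconnected double covers branched over $R$. The anti-invariant differentials on the cover form the {\em Prym bundle} $\bF$ over $\overline{\mathcal R}_{g,n,R}$. We again write $p$ for the map to $\Mbar_{g,n}$.

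\begin{theorem}\label{factor}
For every $R\subset\{1,\dots,n\}$ of even size,
\[
\Omega_{g,n,R}(t)=\Lambda(-t/2)\cdot p_*c_t(\bF).
\]
\end{theorem}

Both factors on the right come from vector bundles, so Theorem~\ref{factor} explains the vanishing in high degree and extends it to Ramond points. It gives a second, independent proof of the first line of \eqref{toppush}. It also expresses Norbury's class $\Theta_{g,n}$ in terms of the Prym bundle and the logarithmic tangent bundle of $\Mbar_{g,n}$, see Corollary~\ref{theta}.

Theorem~\ref{main} is proved in Section~\ref{sec:cone}. The proof uses the map which sends a section of a theta characteristic to its square. This map appears in \cite{BPV}, following work of Holmes, Politopoulos and Sauvaget. It shows that $\Lambda(t/2)\,c_t(-R\pi_*\cL)$ has degree at most $g$, so only the last two coefficients of this product matter. The last is given by Gu\'er\'e's formula \cite{Gue} for the product of $\lambda_g$ with Witten's class. The other is needed only after multiplication by $\lambda_g$, so it can be calculated on curves of compact type. Theorem~\ref{factor} is proved in Section~\ref{sec:covers}, by applying the duplication formula for Bernoulli polynomials to the graph sum of \cite{JPPZ}.

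\section{Moduli spaces of square roots}\label{sec:roots}

By a twisted curve we mean a stable pointed curve with balanced $\bZ_2$ orbifold structure at its nodes. Its canonical sheaf is pulled back from the coarse curve, and we put $\omega_{\log}=\omega(\sum_ip_i)$.

\begin{definition}
Let $s\in\bZ$ and $a\in\{0,1\}^n$ satisfy $s(2g-2+n)\equiv\sum_i a_i \pmod 2$. Define $\Mbar^{\,s}_{g,a}$ to be the moduli space of twisted curves together with a line bundle $L$ and an isomorphism
\[
L^{\otimes2}\cong\omega_{\log}^{\otimes s}\Big(-\sum_ia_ip_i\Big).
\]
Put $\Omega^s_{g,a}(t):=p_*c_t(-R\pi_*\cL)$, where $\cL$ is the universal root and $p:\Mbar^{\,s}_{g,a}\to\Mbar_{g,n}$ is the forgetful map.
\end{definition}

This is a smooth proper Deligne--Mumford stack, \'etale over the stack of twisted curves \cite{ChiSta}. A smooth curve has $2^{2g}$ roots, each with the automorphism $-1$, so $p$ has degree $2^{2g-1}$. We use the same symbol for a class on $\Mbar_{g,n}$ and its pullback by $p$.

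The spaces of the introduction are the cases $s=1$ and $s=0$. If $a_i=0$ exactly for $i\in R$, and $\bar a_i=1-a_i$, then
\[
\Sbar_{g,n}=\Mbar^{\,1}_{g,(1,\dots,1)},\qquad \Omega_{g,n,R}=\Omega^1_{g,a},\qquad \overline{\mathcal R}_{g,n,R}=\Mbar^{\,0}_{g,\bar a}.
\]
There are $2^{g-1}(2^g+\epsilon)$ theta characteristics of parity $\epsilon$ on a smooth curve \cite{MumThe}. Hence for $p:\Sbar_{g,n}\to\Mbar_{g,n}$,
\begin{equation}\label{degrees}
p_*1=2^{2g-1},\qquad p_*\epsilon=2^{g-1}.
\end{equation}

The isotropy group at a node $e$ acts on $L$ by $(-1)^{w(e)}$ with $w(e)\in\{0,1\}$. This defines a {\em weighting} of the dual graph $\Gamma$, that is, a function $w:E(\Gamma)\to\{0,1\}$ such that at each vertex $v$
\begin{equation}\label{weight}
\sum_{h\ \text{at}\ v}w(h)\equiv s\cdot n(v)\pmod 2.
\end{equation}
The sum runs over all $n(v)$ half-edges and legs at $v$. A half-edge has the weight of its edge, and the $i$th leg has weight $a_i$. When $s=1$, the nodes of weight $0$ are the Ramond nodes. Condition \eqref{weight} then says that each vertex carries an even number of half-edges and legs of weight $0$.

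\subsection{Chiodo's formula}
Let $B_m(x)$ be the Bernoulli polynomials and $B_m=B_m(0)$. We use the identities
\begin{equation}\label{bernoulli}
B_{m+1}(\tfrac12)=(2^{-m}-1)B_{m+1},\qquad B_{m+1}(x+1)-B_{m+1}(x)=(m+1)x^m,
\end{equation}
and the vanishing of $B_{m+1}$ for even $m\geq2$. Let $\psi_i$ and $\kappa_m$ be the usual classes on $\Mbar_{g,n}$, with $\kappa_m$ the pushforward of $\psi_{n+1}^{m+1}$. Let
\[
\delta_m=\tfrac12\, j_*\sum_{k+l=m-1}(-\psi)^k(\psi')^l,
\]
where $j$ is the map to $\Mbar_{g,n}$ from the space of stable curves with a chosen branch at a node, and $\psi,\psi'$ are the cotangent classes of the two branches.

\begin{thm}[\cite{MumTow,ChiTow}]
For $m\geq1$ and $s\in\bZ$, on $\Mbar_{g,n}$ we have
\begin{equation}\label{grrM}
(m+1)!\,\ch_m(R\pi_*\omega_{\log}^{\otimes s})=B_{m+1}(s)\kappa_m-B_{m+1}\sum_i\psi_i^m+B_{m+1}\delta_m ,
\end{equation}
and on $\Mbar^{\,s}_{g,a}$ we have
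\begin{equation}\label{grrC}
(m+1)!\,\ch_m(R\pi_*\cL)=B_{m+1}(\tfrac s2)\kappa_m-\sum_iB_{m+1}(\tfrac{a_i}2)\psi_i^m+\sum_{w=0}^1B_{m+1}(\tfrac w2)\delta_{m,w}.
\end{equation}
Here $p^*\delta_m=\delta_{m,0}+\delta_{m,1}$ is the decomposition according to the weight of the node.
\end{thm}

For $s=0$, the right hand side of \eqref{grrM} is $(m+1)!\,\ch_m(\bE)$. Chern classes are recovered from
\begin{equation}\label{cch}
c_t(V)=\exp\sum_{m\geq1}(-1)^{m-1}(m-1)!\,\ch_m(V)\,t^m.
\end{equation}

Let $\Delta_{\rm irr}\subset\Mbar_{g,n}$ be the locus of curves with a nonseparating node. Its complement is the locus of curves of compact type. After pullback by the finite surjection $\Mbar_{g-1,n+2}\to\Delta_{\rm irr}$, the residue at the node gives a trivial quotient of $\bE$. Hence $\lambda_g$ annihilates every cycle supported over $\Delta_{\rm irr}$.

\begin{lemma}\label{compact}
On $\Sbar_{g,n}$ we have $\lambda_g\cdot c_t(-R\pi_*\cL)=\lambda_g\cdot\Lambda(t)\Lambda(-t/2)$.
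\end{lemma}
\begin{proof}
All legs have weight $1$, so the edges of weight $0$ form a subgraph in which every vertex has even valence. In a tree such a subgraph has no edges. Therefore $\delta_{m,0}$ vanishes over the locus of compact type. On that locus, \eqref{bernoulli}, \eqref{grrM} and \eqref{grrC} give
\[
\ch_m(R\pi_*\cL)=(2^{-m}-1)\ch_m(\bE),\qquad m\geq1,
\]
and both sides vanish for even $m$. By \eqref{cch}, over the same locus,
\[
c_t(-R\pi_*\cL)=\exp\sum_{m\ \rm odd}(m-1)!\,\ch_m(\bE)\big(t^m-(t/2)^m\big)=\Lambda(t)\Lambda(-t/2).
\]
By excision, the difference of the two sides on $\Sbar_{g,n}$ is supported over $\Delta_{\rm irr}$, so it is annihilated by $\lambda_g$.
\end{proof}

\section{The cone of sections}\label{sec:cone}

Fix a connected component $S$ of $\Sbar_{g,n}$, of parity $\epsilon$. Represent $R\pi_*\cL$ on $S$ by a map of vector bundles $d:A\to B$. Since $\chi(L)=0$, the two bundles have the same rank $N$. We use the same letter for a bundle and its total space.

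\begin{definition}
The {\em cone of sections} $Z\subset A$ is the zero locus of the section $x\mapsto d(x)$ of the pullback of $B$ to $A$. Its virtual class $[Z]^{\vir}\in A_{\dim S}(Z)$ is the localised top Chern class of this section. We write $\iota:S\to Z$ for the zero section.
\end{definition}

The fibre of $Z$ over $(C,L)$ is $H^0(C,L)$. There is a cosection of its obstruction sheaf, given at $\sigma\in H^0(C,L)$ by
\begin{equation}\label{cosection}
H^1(C,L)\longrightarrow H^1(C,\omega_C)=\bC,\qquad \beta\longmapsto2\sigma\beta.
\end{equation}
This is the case of the potential $x^2$ in the construction of Witten's class by Chang, Li and Li \cite{CLL}. By Serre duality, \eqref{cosection} is surjective whenever $\sigma\neq0$. The localisation theorem of Kiem and Li \cite{KL} therefore gives a class $W\in A_{\dim S}(S)$ with $\iota_*W=[Z]^{\vir}$, whose formation commutes with restriction to open subsets of $S$. It is well known that $W$ is the parity. We recall the reason in order to fix the sign.

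\begin{lemma}\label{witten}
We have $[Z]^{\vir}=\epsilon\cdot\iota_*[S]$.
\end{lemma}
\begin{proof}
As $S$ is irreducible, $W$ is a multiple of $[S]$, and the multiple can be calculated on any nonempty open subset. Choose one on which the curves are smooth and $h=h^0(C,L)$ is constant. There $Z$ is the vector bundle $\pi_*\cL$, and its obstruction sheaf is the pullback of $R^1\pi_*\cL\cong(\pi_*\cL)^\vee$. The cosection \eqref{cosection} is twice the tautological one, so it vanishes transversally along the zero section. For a smooth space with a rank $h$ obstruction bundle and a transverse cosection, the localised class is $(-1)^h$ times the class of the zero locus \cite{KL}. Thus $W=(-1)^h[S]=\epsilon[S]$.
\end{proof}

\subsection{Squares of sections}
Squaring defines a morphism over $S$,
\[
q:Z\longrightarrow\bE,\qquad \sigma\longmapsto\sigma^2\in H^0(C,\omega_C).
\]
It is equivariant when $\bC^*$ scales $Z$ with weight $1$ and $\bE$ with weight $2$. The curves are reduced, so $\sigma^2=0$ implies $\sigma=0$. By the graded Nakayama lemma, $q$ is finite, and so cycles can be pushed forward along it.

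Define classes $P_k\in A^k(S)$ by
\begin{equation}\label{Pdef}
P(t)=\sum_{k\geq0}P_kt^k:=\Lambda(t/2)\,c_t(-R\pi_*\cL).
\end{equation}
The next proposition is a form of Gu\'er\'e's formula \cite{Gue} for the potential $x^2$. We give a direct proof in the Chow ring.

\begin{proposition}\label{guere}
We have $P_k=0$ for $k>g$, and $P_g=\epsilon\,2^{-g}\lambda_g$.
\end{proposition}
\begin{proof}
We use $\bC^*$-equivariant Chow groups \cite{EG}, with equivariant parameter $u$. Let $\bC^*$ act trivially on $S$, with weight $1$ on $A$ and $B$, and with weight $2$ on $\bE$. The equivariant Euler classes of these bundles are
\[
e(A)=u^Nc_{1/u}(A),\qquad e(B)=u^Nc_{1/u}(B),\qquad e(\bE)=(2u)^g\Lambda\big(\tfrac1{2u}\big).
\]
The section defining $Z$ is equivariant, so $[Z]^{\vir}$ has an equivariant lift $\zeta$. Let
\[
Q(u)\in A^*(S)[u]
\]
be the pullback of $q_*\zeta$ by the zero section of $\bE$.

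The equivariant Chow group of $Z\setminus\iota(S)$ is the ordinary Chow group of the projectivisation of $Z$, on which $u$ acts nilpotently. By excision, $u^M\zeta=\iota_*\gamma$ for some $M\geq0$ and some $\gamma\in A^*(S)[u]$. Push this equation forward to $A$ and to $\bE$, and in each case pull back by the zero section. The pushforward of $\zeta$ to $A$ is the equivariant Euler class of $B$, so the self-intersection formula gives
\[
u^Me(B)=e(A)\,\gamma,\qquad u^MQ(u)=e(\bE)\,\gamma .
\]
Since $e(A)$ is invertible in $A^*(S)[u,u^{-1}]$, we obtain
\[
Q(u)=e(\bE)\,\frac{e(B)}{e(A)}=2^g\sum_{k\geq0}P_k\,u^{g-k}.
\]
The left hand side is a polynomial in $u$, so $P_k=0$ for $k>g$. Setting $u=0$ forgets the group action. Hence $2^gP_g$ is the pullback of $q_*[Z]^{\vir}$ by the zero section of $\bE$. By Lemma~\ref{witten}, $q_*[Z]^{\vir}$ is $\epsilon$ times the class of that zero section, so its pullback is $\epsilon\lambda_g$.
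\end{proof}

\subsection{The top Chern class}
\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{mumford} and \eqref{Pdef},
\[
c_t(-R\pi_*\cL)=\Lambda(-t/2)\,P(t).
\]
By Proposition~\ref{guere} this has degree at most $2g$. Its coefficient of $t^{2g}$ is a multiple of $\lambda_gP_g=\epsilon2^{-g}\lambda_g^2=0$. This proves the vanishing for $k\geq2g$.

Lemma~\ref{compact} and \eqref{mumford} give $\lambda_gP(t)=\lambda_g\Lambda(t)$, and in particular
\begin{equation}\label{Pg-1}
\lambda_gP_{g-1}=\lambda_g\lambda_{g-1}.
\end{equation}
Hence
\begin{align*}
c_{2g-1}(-R\pi_*\cL)&=(-\tfrac12)^g\lambda_gP_{g-1}+(-\tfrac12)^{g-1}\lambda_{g-1}P_g\\
&=(-\tfrac12)^g\big(1-\epsilon\,2^{1-g}\big)\lambda_g\lambda_{g-1},
\end{align*}
which is \eqref{top}. Finally, \eqref{degrees} gives
\[
p_*(1-\epsilon2^{1-g})=2^{2g-1}-1,\qquad p_*(\epsilon-2^{1-g})=-2^{g-1},
\]
and \eqref{toppush} follows from the projection formula.
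\end{proof}

\begin{cor}\label{chern}
On the part of $\Sbar_{g,n}$ with parity $\epsilon$ we have $\ch_k(R\pi_*\cL)=0$ for $k\geq2g$, and
\[
\ch_{2g-1}(R\pi_*\cL)=\big(2^{1-2g}-\epsilon\,2^{-g}\big)\frac{(-1)^{g-1}}{(2g-1)!}\,\lambda_g\lambda_{g-1}.
\]
\end{cor}
\begin{proof}
The even Chern characters of $R\pi_*\cL$ vanish by \eqref{grrC}. Hence $P(t)P(-t)=1$, and the logarithmic derivative of \eqref{Pdef} is
\[
\sum_{m\ \rm odd}m!\,\big(2^{-m}\ch_m(\bE)-\ch_m(R\pi_*\cL)\big)t^{m-1}=P'(t)P(-t).
\]
The right hand side has degree at most $2g-1$. By Proposition~\ref{guere} and \eqref{Pg-1}, its coefficient of $t^{2g-2}$ is
\[
(-1)^{g-1}P_gP_{g-1}=(-1)^{g-1}\epsilon\,2^{-g}\lambda_g\lambda_{g-1}.
\]
The same argument applied to $\Lambda(t)$ gives the familiar identities $\ch_m(\bE)=0$ for $m\geq2g$ and $(2g-1)!\ch_{2g-1}(\bE)=(-1)^{g-1}\lambda_g\lambda_{g-1}$. The corollary follows by comparing coefficients.
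\end{proof}

\section{Double covers}\label{sec:covers}

We first describe the Prym bundle on $\overline{\mathcal R}_{g,n,R}$. Here $L^{\otimes2}\cong\cO(-\sum_{i\in R}p_i)$, so the square of a section of $L$ is a constant function which vanishes at the points of $R$. A nonzero section can therefore exist only if $R=\emptyset$, and then it trivialises $L$. The locus of trivial roots is closed by semicontinuity. It is open because the space of roots is \'etale over the stack of twisted curves. We call it the {\em trivial component}. It parametrises disconnected covers and has degree $\frac12$ over $\Mbar_{g,n}$.

It follows that $h^0(L)$ is locally constant, so that
\[
\bF:=(R^1\pi_*\cL)^\vee
\]
is a vector bundle. Away from the trivial component, $\pi_*\cL=0$ and Riemann--Roch gives
\begin{equation}\label{rank}
\operatorname{rank}\bF=g-1+\tfrac12|R|.
\end{equation}
On the trivial component, $\pi_*\cL$ is a line bundle with trivial square and $\bF\cong\bE\otimes(\pi_*\cL)^\vee$, so $c_t(\bF)=\Lambda(t)$. In all cases $c_t(\pi_*\cL)=1$, and therefore
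\begin{equation}\label{prym}
\Omega^0_{g,\bar a}(-t)=p_*c_t(\bF).
\end{equation}

\subsection{Sums over stable graphs}
For $j\in\{0,1\}$ define the odd power series
\[
b_j(z)=\sum_{k\geq1}\frac{B_{2k}(j/2)}{2k(2k-1)}\,z^{2k-1}.
\]
The first identity in \eqref{bernoulli} says that $b_0(z)+b_1(z)=b_0(z/2)$. Equivalently,
\begin{equation}\label{duplicate}
b_j(z)=b_0(z/2)+b_{1-j}(-z),\qquad j=0,1.
\end{equation}

For a stable graph $\Gamma$, let
\[
\xi_\Gamma:\Mbar_\Gamma=\prod_v\Mbar_{g(v),n(v)}\longrightarrow\Mbar_{g,n}
\]
be the gluing map. We write $b_j(t\kappa(v))$ for the result of replacing $z^m$ by $t^m\kappa_m$ in $b_j(z)$, with $\kappa_m$ taken on the factor $v$. Exponentiating \eqref{grrM} and \eqref{grrC} gives the following formulae.

\begin{thm}[{\cite[Corollary 4]{JPPZ}}]
For $s\in\{0,1\}$,
\begin{multline}\label{graph}
\Omega^s_{g,a}(t)=\sum_{\Gamma}\sum_w\frac{2^{2g-1-h^1(\Gamma)}}{|\Aut\Gamma|}\,\xi_{\Gamma*}\Bigg[\prod_ve^{-b_s(t\kappa(v))}\prod_{i=1}^ne^{b_{a_i}(t\psi_i)}\\
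\times\prod_{e=\{h,h'\}}\frac{1-e^{b_{w(e)}(t\psi_h)+b_{w(e)}(t\psi_{h'})}}{\psi_h+\psi_{h'}}\Bigg],
\end{multline}
where $\Gamma$ runs over stable graphs of type $(g,n)$ and $w$ runs over the weightings \eqref{weight}. Similarly,
\begin{multline}\label{graphM}
\Lambda(-t)=\sum_{\Gamma}\frac{1}{|\Aut\Gamma|}\,\xi_{\Gamma*}\Bigg[\prod_ve^{-b_0(t\kappa(v))}\prod_{i=1}^ne^{b_0(t\psi_i)}\\
\times\prod_{e=\{h,h'\}}\frac{1-e^{b_0(t\psi_h)+b_0(t\psi_{h'})}}{\psi_h+\psi_{h'}}\Bigg].
\end{multline}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{factor}]
By \eqref{prym} it is enough to prove
\begin{equation}\label{goal}
\Omega^1_{g,a}(t)=\Lambda(-t/2)\,\Omega^0_{g,\bar a}(-t).
\end{equation}
By \eqref{weight}, $w\mapsto\bar w=1-w$ is a bijection from the weightings of $\Gamma$ for $(1,a)$ to the weightings for $(0,\bar a)$. Apply \eqref{duplicate} to every exponent in the formula \eqref{graph} for $\Omega^1_{g,a}(t)$. The vertex and leg factors become
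\[
e^{-b_0(t\kappa(v)/2)}\,e^{-b_0(-t\kappa(v))},\qquad e^{b_0(t\psi_i/2)}\,e^{b_{\bar a_i}(-t\psi_i)}.
\]
For an edge $e=\{h,h'\}$ put
\[
x_e=b_0(t\psi_h/2)+b_0(t\psi_{h'}/2),\qquad y_e=b_{\bar w(e)}(-t\psi_h)+b_{\bar w(e)}(-t\psi_{h'}).
\]
Both are divisible by $\psi_h+\psi_{h'}$, because the $b_j$ are odd. The edge factor is
\begin{equation}\label{edge}
\frac{1-e^{x_e+y_e}}{\psi_h+\psi_{h'}}=\frac{1-e^{x_e}}{\psi_h+\psi_{h'}}+e^{x_e}\,\frac{1-e^{y_e}}{\psi_h+\psi_{h'}}.
\end{equation}
Expanding the product over edges gives a sum over the subsets $F\subset E(\Gamma)$ of edges at which the first term of \eqref{edge} is chosen.

Let $\Gamma'$ be the graph obtained from $\Gamma$ by contracting $F$. A pair $(\Gamma,F)$ is the same as a stable graph $\Gamma'$ together with a stable graph $\Gamma_v$ of type $(g(v),n(v))$ for each vertex $v$ of $\Gamma'$. This is an equivalence of groupoids. Thus the sum over $\Gamma$ and $F$ with coefficient $1/|\Aut\Gamma|$ becomes the sum over $\Gamma'$ and the $\Gamma_v$ with coefficient $1/(|\Aut\Gamma'|\prod_v|\Aut\Gamma_v|)$.

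The restriction of $\bar w$ to $E(\Gamma)\setminus F$ is a weighting of $\Gamma'$ for $(0,\bar a)$, and the summand does not depend on the values of $\bar w$ on $F$. Conversely, to extend a weighting of $\Gamma'$ over $\Gamma_v$ is to choose a $1$-chain modulo $2$ on $\Gamma_v$ with a prescribed boundary. By \eqref{weight} at $v$, the coefficients of this boundary have even sum. As $\Gamma_v$ is connected, there are exactly $2^{h^1(\Gamma_v)}$ choices. Since
\[
h^1(\Gamma)=h^1(\Gamma')+\sum_vh^1(\Gamma_v),
\]
summing over the extensions replaces $2^{2g-1-h^1(\Gamma)}$ by $2^{2g-1-h^1(\Gamma')}$.

Now fix $\Gamma'$ and its weighting. The $\kappa$ classes are additive under gluing and the $\psi$ classes pull back to $\psi$ classes. Hence the product of all the factors
\[
e^{-b_0(-t\kappa)},\qquad e^{b_{\bar a_i}(-t\psi_i)},\qquad \frac{1-e^{y_e}}{\psi_h+\psi_{h'}}\quad(e\notin F)
\]
is pulled back from $\Mbar_{\Gamma'}$, where it is the bracket of \eqref{graph} for $\Omega^0_{g,\bar a}(-t)$. The factors $e^{x_e}$ for $e\notin F$, together with the factors $e^{b_0(t\psi_i/2)}$, place $e^{b_0(t\psi/2)}$ on every leg of every $\Gamma_v$. So the remaining factors on $\Gamma_v$ form exactly the bracket of \eqref{graphM}, with $t/2$ in place of $t$. Summing over the $\Gamma_v$ gives
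\[
\prod_v\Lambda_v(-t/2)=\xi_{\Gamma'}^*\Lambda(-t/2),
\]
where $\Lambda_v$ is the Chern polynomial of the Hodge bundle on the factor $v$. Equation \eqref{goal} now follows from the projection formula.
\end{proof}

\begin{cor}\label{second}
If $R\neq\emptyset$, then $\Omega_{g,n,R}(t)$ has degree at most $2g-1+\frac12|R|$, and its coefficient in that degree is $(-\frac12)^g\lambda_g\,p_*c_{\rm top}(\bF)$. If $R=\emptyset$, then it has degree at most $2g-1$ and the first line of \eqref{toppush} holds.
\end{cor}
\begin{proof}
The first statement follows from Theorem~\ref{factor} and \eqref{rank}. We prove the second without using Section~\ref{sec:cone}. Let $R=\emptyset$ and put $H_k=p_*c_k(\bF)$. The bundle $\bF$ has rank $g-1$ except on the trivial component, so
\[
H_g=\tfrac12\lambda_g,\qquad H_k=0\quad\text{for }k>g.
\]
Multiplication by $\lambda_g$ removes all graphs except trees from \eqref{graph} and \eqref{graphM}. For $s=0$ and $\bar a=0$, the only weighting of a tree is zero. Comparing the two sums gives $\lambda_gH_k=2^{2g-1}\lambda_g\lambda_k$. By Theorem~\ref{factor}, the coefficient of $t^{2g}$ is a multiple of $\lambda_g^2=0$, and
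\[
[\Omega_{g,n}]_{2g-1}=(-\tfrac12)^g\lambda_gH_{g-1}+(-\tfrac12)^{g-1}\lambda_{g-1}H_g=(-\tfrac12)^g(2^{2g-1}-1)\lambda_g\lambda_{g-1}.\qedhere
\]
\end{proof}

\subsection{The Theta class}
On $\Sbar_{g,n}$, the class $V=-R\pi_*(\cL\otimes\omega_{\log}^{-1})$ is that of a vector bundle of rank $2g-2+n$. Norbury \cite{Nor} defined
\[
\Theta_{g,n}=(-1)^n2^{g-1+n}p_*c_{2g-2+n}(V).
\]
Let $T^{\log}=R^1\pi_*\omega_{\log}^{-1}$ be the logarithmic tangent bundle of $\Mbar_{g,n}$, and let $\bF$ be the Prym bundle for $R=\emptyset$.

\begin{cor}\label{theta}
We have $p_*c_t(V)=c_{t/2}(T^{\log})\cdot p_*c_t(\bF)$. In particular
\[
\Theta_{g,n}=(-1)^n2^{1-g}\sum_{k=0}^g2^k\,c_{2g-2+n-k}(T^{\log})\cdot p_*c_k(\bF).
\]
\end{cor}
\begin{proof}
Tensoring by $\omega_{\log}^{-1}$ changes $s$ from $1$ to $-1$ in \eqref{grrC}, and from $0$ to $-1$ in \eqref{grrM}. It does not change the weights. Put $K(t)=\exp(-\sum_{m\geq1}\kappa_mt^m/m)$. The second identity in \eqref{bernoulli} and \eqref{cch} give
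\[
c_t(V)=K(t/2)\,c_t(-R\pi_*\cL),\qquad c_t(T^{\log})=K(t)\,\Lambda(-t).
\]
Now apply Theorem~\ref{factor}.
\end{proof}

\subsection{Calculations}
We end with direct checks of the signs and constants in low genus. They are not used in the proofs.

\subsubsection{Genus one}
On the even part of $\Sbar_{1,1}$ the theta characteristic has no cohomology, so $c_1(-R\pi_*\cL)=0$. On the odd part, $\pi_*\cL$ is a square root of $\bE$ and $R^1\pi_*\cL$ is its dual, so $c_1(-R\pi_*\cL)=-\lambda_1$. Both values agree with \eqref{top}. We also have $c_1(T^{\log})=-2\lambda_1$ and $p_*c_t(\bF)=2+\frac12\lambda_1t$. Corollary~\ref{theta} then gives $\Theta_{1,1}=3\lambda_1=3\psi_1$, as in \cite{Nor}.

\subsubsection{Genus two}
Let $S$ be the even part of $\Sbar_{2,0}$. Sections exist only along the divisor $i:D\to S$ of curves consisting of two genus one components, each with its odd theta characteristic. There they form a rank two bundle $H$. Its Chern roots $x$ and $y$ are half the Hodge classes of the two components. The normal bundle of $D$ has first Chern class $-x-y$, and $-R\pi_*\cL=i_*H^\vee$. Riemann--Roch for the embedding $i$ gives
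\[
c(-R\pi_*\cL)=1+i_*\left[\frac{-1}{x+y}\left(\frac{(1-x)(1-y)}{(1+x)(1+y)}-1\right)\right]=1+i_*\frac{2}{(1+x)(1+y)}.
\]
The divisor $D$ has degree $\frac14$ over $[\Mbar_{1,1}\times\Mbar_{1,1}/\bZ_2]$. As $x^2=y^2=0$, we find
\[
\int_Sc_3(-R\pi_*\cL)=\int_D2xy=\frac14\cdot\frac12\cdot2\cdot\frac1{48^2}=\frac1{9216}.
\]
On the other hand, $S$ has degree $5$ over $\Mbar_2$ and $\int_{\Mbar_2}\lambda_1\lambda_2=\frac1{5760}$. So \eqref{top} gives $5\cdot\frac18\cdot\frac1{5760}=\frac1{9216}$, in agreement.

\subsubsection{All genera}
Theorem~\ref{main} reduces every integral of the top Chiodo class to a $\lambda_g\lambda_{g-1}$ integral. For example, the evaluation
\[
\int_{\Mbar_{g,1}}\psi_1^{g-1}\lambda_g\lambda_{g-1}=\frac{|B_{2g}|}{2^{2g}\,g\,(2g-1)!!}
\]
of \cite{Fab} gives
\[
\int_{\Mbar_{g,1}}\psi_1^{g-1}\,[\Omega_{g,1}]_{2g-1}=-\frac{(2^{2g-1}-1)\,B_{2g}}{2^{3g}\,g\,(2g-1)!!}.
\]

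\end{document}
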